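\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}

\title{Most chaotic flows are Benford}
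\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The growth and decay of perturbations in a typical chaotic system is shown to
obey Benford's Law. For all $C^r$ flows and diffeomorphisms ($r\ge2$) on a closed
manifold outside a meagre nullset, and along every orbit in the basin of an ergodic
hyperbolic SRB measure, every non-zero solution of the transversal variational equation
is Benford in every base. The dimension is arbitrary, and no uniform
hyperbolicity, domination, or simplicity of Lyapunov exponents is assumed. For
most smooth surface diffeomorphisms the conclusion holds at Lebesgue almost every
point with a positive exponent. Among transitive Anosov flows in dimension three
there are no exceptional systems at all. The main tools are a necessary and sufficient
nonresonance condition for linear skew-product flows, and a theorem showing that
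every resonance of an SRB measure is visible on a periodic orbit.
\end{abstract}

{\small\noindent{\bf Keywords.} Benford function, linear skew-product flow, SRB
measure, invariance principle, nonresonance, prevalence.

\noindent{\bf MSC2020.} 37D25, 37C40, 37C20, 37A20, 11K06.}

\section{Introduction}

Let $\phi$ be a smooth flow on a closed manifold $M$, in continuous or discrete
time. A small error $v$ in the initial state is transported by the derivative
$D\phi_t$. In discrete time put $\Psi_t=D\phi_t$. In continuous time an error in
the direction of the flow is merely a shift of time, so let $\Psi_t$ be the map
that $D\phi_t$ induces on tangent vectors modulo this direction. This article
determines, for typical chaotic $\phi$, how the significant digits of $|\Psi_tv|$
and of related signals are distributed.

The distribution that emerges is {\em Benford's Law\/} (BL), according to which
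the leading decimal digit equals $\ell$ with frequency $\log_{10}(1+1/\ell)$.
Prompted by numerical experiments, Tolle, Budzien, and LaViolette \cite{TBL} asked
whether dynamical systems follow this law. Affirmative answers have since been
given for many orbits that tend to a fixed point or to infinity \cite{BBH,B05},
and for systems with independent random inputs; see the survey \cite{BH}.
Autonomous linear systems are well understood. Berger and Eshun \cite{BE}, in
discrete time, and Berger \cite{B15}, in continuous time, characterized BL by a
nonresonance condition on the spectrum, and Berger showed that most linear flows
satisfy it. No comparable theorem seems to be known for chaotic systems. For the
tent map, for instance, almost no orbit in the unit interval is Benford \cite{BH}.

Indeed, the state of a system on a compact attractor cannot obey a universal digit
law, because adding a suitable constant to a bounded signal freezes its leading
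digit. However, a solution of a linear system is also the {\em difference\/} of two
solutions, and in this form the theorems of \cite{B15} may well have a nonlinear
counterpart. For the automorphism
$\left[\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right]$ of the $2$-torus, the
entries of $\Psi_t$ are Fibonacci numbers, and hence Benford. After a nonlinear
perturbation, or for a H\'enon map, $\Psi_t$ is a product of non-commuting,
dependent matrices, and there is no single spectrum to examine.

The main result, Theorem \ref{main}, says that BL prevails nonetheless:
\begin{quote}\em
For every $\phi$ outside a meagre nullset, every ergodic hyperbolic SRB measure
$\mu$, every point $x$ in the basin of $\mu$, and every transversal vector
$v\ne0$ at $x$, the function $t\mapsto|\Psi_tv|$ is Benford in every base.
\end{quote}
The same is true for the operator norm of $\Psi_t$ and for almost every linear
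observable. For diffeomorphisms, BL also governs the actual distance between
nearby orbits. SRB measures are the standard model of observable chaos, and the
basins in question have positive volume. On surfaces, no measure needs to be
mentioned at all (Corollary \ref{surf}). For H\'enon maps there is an explicit
condition on the parameters (Corollary \ref{henon}), and for transitive Anosov
flows in dimension three no condition is needed (Theorem \ref{anosov}).

The central step is Theorem \ref{periodic}. It shows that an obstruction to BL,
which a priori is only a measurable object, forces an exact resonance in the sense of
\cite{BE} at some periodic orbit. Several ideas in the proofs have earlier sources.
Theorem \ref{char} adapts Furstenberg's argument for circle extensions \cite{F}.
Vectors modulo the powers of a fixed number were used for random matrix products by
Guivarc'h and Urban \cite{GU}. Lemma \ref{tri} is close to the description of
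invariant projective measures in \cite{ACO}. The plan of combining Ledrappier's
invariance principle \cite{L} with holonomies and periodic points is due to
Bonatti, G\'omez-Mont, and Viana \cite{BGV,V}; see also \cite{Bu}. In these works
holonomies come from a bunching condition or from the equality of all exponents.
Neither is available for $\Psi$, so holonomies are constructed here on a single
Oseledets bundle, by an estimate in the spirit of Ruelle's perturbation theorem
\cite{R}.

Section \ref{s2} collects definitions and the results quoted from the literature.
Section \ref{s3} characterizes BL for linear flows over an arbitrary ergodic base.
Section \ref{s4} proves the criterion in terms of periodic orbits, and Section
\ref{s5} shows that most systems meet it.

\section{Definitions and tools}\label{s2}

Time $t$ ranges over either $\R$ or $\Z$, and the word {\em flow\/} is used in both
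cases. In discrete time, integrals with respect to $t$ are sums. A {\em base\/} is
an integer $b\ge2$. For $a\ne0$, the significand $S_b(a)$ is the element of
$[1,b)\cap|a|b^{\Z}$; also, $S_b(0):=0$ and $\log_b0:=0$. Write $\T=\R/\Z$.

\begin{defn}
A measurable real function $f$ of $t\ge0$ is {\em $b$-Benford\/} if, for each
$s\in[1,b)$, the proportion of times $t\le T$ with $S_b(f(t))\le s$ tends to
$\log_bs$ as $T\to\infty$. It is {\em Benford\/} if this holds for all bases.
\end{defn}

Equivalently, $\log_b|f|$ is uniformly distributed mod $1$; see \cite{D}.

Let $\phi$ be a continuous flow on a locally compact, separable metric space $M$,
and let $\mu$ be an ergodic invariant probability measure. The {\em basin\/}
$\cB(\mu)$ consists of all $x$ for which $\frac1T\int_0^T\delta_{\phi_tx}\dd t$
converges weakly to $\mu$. Let $E\to M$ be a real vector bundle of rank $d$ with a
continuous Euclidean norm. A {\em linear flow over $\phi$\/} (or linear
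skew-product flow) is a continuous flow $\Phi$ on $E$ that maps each $E_x$ linearly
onto $E_{\phi_tx}$. Denote by $[v]\in\bP E$ the direction of $v\ne0$, and let
$$
E_b:=(E\setminus0)/\{\pm b^n:n\in\Z\}\,.
$$
This is a circle bundle over $\bP E$, with compact fibres over $M$. The group $\T$
acts on it by the {\em dilations\/} $v\mapsto b^\theta v$, which commute with
$\Phi$. A {\em lift\/} is a $\Phi$-invariant probability measure on $E_b$ that
projects to $\mu$. A {\em projective lift\/} is such a measure on $\bP E$. In both
cases, almost all ergodic components again project to $\mu$.

\begin{defn}
The linear flow $\Phi$ is {\em $b$-nonresonant over $\mu$\/} if every lift is
invariant under dilations. Otherwise it is {\em $b$-resonant over $\mu$}.
\end{defn}

Resonance amounts to a cohomological equation. Given a lift $m$ and $k\in\Z$, put
$s=2\pi k/\ln b$, and let $g_k([v])$ be the conditional expectation of
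$|v|^{\imath s}$, given $[v]$. Since $m$ is invariant, for each $t$,
\begin{equation}\label{coh}
g_k([\Phi_tv])=\bigl(|\Phi_tv|/|v|\bigr)^{\imath s}g_k([v])
\quad\text{almost everywhere.}
\end{equation}
The $g_k$ are the Fourier coefficients of $m$ along the circles. Hence $m$ is
dilation invariant precisely if $g_k=0$ for all $k\ne0$. If $m$ is ergodic then
each $|g_k|$ is constant.

For a single matrix, resonance can be read off the spectrum.

\begin{defn}
Let $P\in\GL_d(\R)$. The modulus $\rho$ of an eigenvalue of $P$ is a
{\em $b$-resonant modulus\/} if
$$
\log_b\rho\in\operatorname{span}_{\Q}\Bigl(\{1\}\cup\Bigl\{\frac{\arg z}{2\pi}:
z\text{ an eigenvalue of }P,\ |z|=\rho\Bigr\}\Bigr)\,.
$$
\end{defn}

In this case the spectrum of $P$ is $b$-resonant in the sense of \cite{BE,B15}.
For $n\in\N$, the modulus $\rho$ is $b$-resonant for $P$ if and only if $\rho^n$ is
$b$-resonant for $P^n$.

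\begin{lem}\label{matrix}
Let $m$ be a $P$-invariant probability measure on $(\R^d)_b$ that is not dilation
invariant. Then $P$ has a $b$-resonant modulus $\rho$ such that
$\lim_{n\to\pm\infty}\frac1n\ln|P^nv|=\ln\rho$ on a set of positive measure.
\end{lem}

\begin{proof}
Let $W_\rho\subset\R^d$ be the real part of the sum of all eigenspaces for
eigenvalues of modulus $\rho$. By the Jordan normal form, the accumulation points of
any sequence $([P^nv])_{n\ge0}$ lie in one space $\bP W_\rho$. By Poincar\'e
recurrence, therefore, almost every $v$ lies in some $W_\rho$. There $P=\rho O$,
where $O$ generates a relatively compact group. Let $K$ be the closure of
$\{(n\log_b\rho,O^n):n\in\Z\}$ in $\T\times\GL(W_\rho)$. The empirical measures of
$v$ converge to the image of the Haar measure of $K$ under
$(\theta,Q)\mapsto b^\theta Qv$. If $\rho$ is not $b$-resonant then
$K\supset\T\times\{I\}$ by Kronecker's theorem, so this limit is dilation
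invariant. Since $m$ is the average of these limits, the claim follows.
\end{proof}

Now let $M$ be a closed Riemannian manifold, and let $\phi$ be generated by a $C^2$
vector field $X$ or a $C^2$ diffeomorphism. In the first case let $M^*=\{X\ne0\}$
and $N=TM/\R X$ over $M^*$. In the second case let $M^*=M$ and $N=TM$. The
{\em linearization\/} $\Psi$ is the linear flow that $D\phi$ induces on $N$. The
{\em monodromy\/} of a periodic orbit of least period $T>0$ is $\Psi_T|_{N_p}$,
where $p$ is a point of the orbit.

An ergodic measure $\mu$ is {\em hyperbolic\/} if $\mu(M^*)=1$ and all its Lyapunov
exponents are non-zero, apart from the one belonging to $X$. For almost every $z$,
the points that approach the trajectory of $z$ exponentially fast as
$t\to+\infty$ form an immersed manifold $W^s(z)$. Its dimension is the number of
negative exponents, and its tangent vectors are contracted exponentially. Define
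$W^u(z)$ by reversing time, and put $W^{cs}(z)=\bigcup_t\phi_tW^s(z)$ and
$W^{cu}(z)=\bigcup_t\phi_tW^u(z)$. The measure $\mu$ is {\em SRB\/} if it has a
positive exponent and its conditional measures on the manifolds $W^u$ are
absolutely continuous. An ergodic hyperbolic SRB measure has no atoms, and its
basin has positive volume \cite{PS}. The SRB property will be used through the
following standard consequence of Pesin theory.

\begin{prop}[\cite{LY,PS}]\label{srb}
Let $\mu$ be an ergodic hyperbolic SRB measure, and $M_0$ an invariant Borel set of
full measure. For almost every $z'$ it is true for almost every $z''$ that all
points of transversal intersection of $W^{cu}(z')$ and $W^{cs}(z'')$ lie in $M_0$.
\end{prop}

Indeed, the conditional densities are positive \cite[Cor.\,6.1.4]{LY}, so for almost
every $z'$ the invariant set $W^{cu}(z')\setminus M_0$ has zero leaf volume.
Consider the regular points $z''$ for which $W^s(z'')$ crosses $W^{cu}(z')$
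transversally at a point of this set. By absolute continuity of the stable
lamination \cite{PS}, they have zero volume in every leaf $W^{cu}(z)$, and hence
form a $\mu$-nullset.

A {\em Markov shift\/} $\Sigma$ is the space of two-sided paths
$x=(x_n)_{n\in\Z}$ in a countable directed graph, with the left shift $\sigma$.
The {\em future\/} and {\em past\/} of $x$ are $(x_n)_{n\ge0}$ and $(x_n)_{n\le0}$.
A bounded map $F$ on $\Sigma$ is {\em H\"older\/} if, for some $\beta>0$, the
distance of $F(x)$ and $F(y)$ is $O(e^{-\beta q})$ whenever $x_n=y_n$ for $|n|\le q$.
Let $\Sigma^\#$ be the set of paths that repeat some symbol infinitely often in the
future and some symbol infinitely often in the past. The next result goes back to
Sarig \cite{S}. It is proved in \cite{BO} for diffeomorphisms, in \cite{LMN} for
flows without equilibria, and in \cite{BCLLY,LL} for all flows.

\begin{prop}\label{code}
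Let $\mu$ be ergodic and hyperbolic, with exponents of both signs. There exist a
Markov shift $\Sigma$, a H\"older function $\varrho$ on $\Sigma$ with
$\inf\varrho>0$ (and $\varrho=1$ in discrete time), and a H\"older map
$\pi:\Sigma\to M^*$ such that $\pi\sigma x=\phi_{\varrho(x)}\pi x$. Every point of
$M$ has at most finitely many representations $\phi_t\pi x$ with $x\in\Sigma^\#$
and $0\le t<\varrho(x)$, and $\mu$-almost every point has at least one.
\end{prop}

This applies to every ergodic hyperbolic SRB measure, since such a measure has
positive entropy. Spreading $\mu$ evenly over the finitely many representations
and taking an ergodic component yields the following consequence.
\begin{itemize}
\item[(L)] If $Z\subset\Sigma^\#$ is an invariant Borel set and
$\mu(\bigcup_t\phi_t\pi Z)>0$, then $Z$ carries an ergodic invariant probability
measure whose suspension projects to $\mu$.
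\end{itemize}

Two facts about linear cocycles complete this section. The first is Ledrappier's
invariance principle.

\begin{prop}[\cite{L}; see also \cite{BGV,V}]\label{led}
Let $T$ be an automorphism of a Lebesgue probability space $(S,\nu)$, and $\cF$ a
$\sigma$-algebra such that $T^{-1}\cF\subset\cF$ and $\bigvee_nT^n\cF$ is the full
$\sigma$-algebra. Let $B:S\to\GL_d(\R)$ be $\cF$-measurable, with
$\ln\|B^{\pm1}\|$ integrable and all Lyapunov exponents equal. Then the conditional
measures $\bar m_x$ of any invariant probability measure on $S\times\bP\R^d$ that
projects to $\nu$ depend $\cF$-measurably on $x$, up to a nullset.
\end{prop}

Given numbers $\lambda_1>\dots>\lambda_l$ and multiplicities $d_1+\dots+d_l=d$, call
a matrix {\em $\varepsilon$-diagonal\/} if it is block diagonal, and its $j$-th
block has size $d_j$ and singular values in
$[e^{\lambda_j-\varepsilon},e^{\lambda_j+\varepsilon}]$. The second fact combines
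the Oseledets--Pesin reduction \cite[Thm.\,S.2.10]{KH} with the roughness of
exponential dichotomies \cite[Thm.\,7.6.7]{H}.

\begin{prop}\label{pesin}
Let $\varepsilon>0$, with $6\varepsilon<\lambda_j-\lambda_{j+1}$ for all $j$.
\begin{enumerate}
\item[\rm(i)] Let $\nu$ be ergodic on $\Sigma$, and let $A:\Sigma\to\GL_d(\R)$ be
measurable, with $A^{\pm1}$ bounded and with exponents $\lambda_j$ of multiplicities
$d_j$. There is a measurable $C:\Sigma\to\GL_d(\R)$ such that, on an invariant set of
full measure, $C(\sigma x)^{-1}A(x)C(x)$ is $\varepsilon$-diagonal and
$\sup_ne^{-\varepsilon|n|}\|C(\sigma^nx)^{\pm1}\|<\infty$.
\item[\rm(ii)] There are $\delta,K_0>0$ with the following property. Let each $B_n$,
$n\in\Z$, lie within $\delta$ of an $\varepsilon$-diagonal matrix, and define
$B^0=I$, $B^{n+1}=B_nB^n$. Then there are complementary projections $\Pi_j$ of rank
$d_j$ with
$$
\|B^k\Pi_j(B^n)^{-1}\|\le K_0e^{\lambda_j(k-n)+2\varepsilon|k-n|}
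\quad\forall k,n\in\Z\,.
$$
\end{enumerate}
\end{prop}

\section{Characterizing BL for linear skew-product flows}\label{s3}

In this section $\Phi$ is any linear flow over $\phi$, and $\mu$ is any ergodic
measure. An {\em observable\/} is a continuous function $h:E\to\R$ with
$|h(cv)|=|c|\,|h(v)|$ for all $c\in\R$. It is {\em regular\/} if
$\{[v]:h(v)=0\}$ is a nullset for every projective lift. Norms are regular, and so
are most linear observables, as will be seen shortly.

\begin{theorem}\label{char}
For each base $b$ the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $\Phi$ is $b$-nonresonant over $\mu$;
\item[\rm(ii)] For every regular observable $h$, every $x\in\cB(\mu)$, and every
$v\in E_x\setminus\{0\}$, the function $h(\Phi_\bullet v)$ is $b$-Benford.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i), and let $m_T=\frac1T\int_0^T\delta_{\Phi_tv}\dd t$ on $E_b$. The
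projections of these measures converge to $\mu$, and $E_b\to M$ is proper. Hence
every sequence $T\to\infty$ has a subsequence along which $m_T$ converges. The limit
$m$ is a lift, so it is dilation invariant. The map $\log_b|h|:E_b\to\T$ is
continuous on the set $\{h\ne0\}$, which has full $m$-measure, and there it turns
dilations into translations. Thus the image of $m$ is the Haar measure of $\T$,
and the images of $m_T$ converge to it. This proves (ii).

Assume (ii), let $m$ be an ergodic lift, and pick $v$ with $m_T\to m$. For every
bounded continuous $\psi:\bP E\to\R$, the observable $h(w)=|w|e^{\psi([w])}$ is
regular. Hence $\int g_ke^{\imath s\psi}\dd m=0$ for $k\ne0$ and $s=2\pi k/\ln b$.
Replace $\psi$ by $\varepsilon\psi$ and differentiate at $\varepsilon=0$. This gives
$\int g_k\psi\dd m=0$ for all $\psi$, so $g_k=0$.
\end{proof}

There may be uncountably many ergodic lifts, but they can all be described on one
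probability space.

\begin{lem}\label{tri}
There exist an ergodic extension $(Y,\psi_t,\kappa)$ of $(M,\phi_t,\mu)$ and positive
functions $r_{1,t},\dots,r_{d,t}$ on $Y$ with the following property. Let $U_j$ be
the space of measurable maps $u:Y\to E$ covering the projection $Y\to M$, taken
modulo nullsets, that satisfy
\begin{equation}\label{Uj}
\Phi_tu(y)=r_{j,t}(y)\,u(\psi_ty)\quad\text{a.e., for each }t\,.
\end{equation}
Then every ergodic projective lift is the distribution of $[u]$ for some $j$ and
some $u\in U_j\setminus\{0\}$. Moreover, linearly independent elements of $U_j$ are
linearly independent at almost every $y$; in particular, $\dim U_j\le d$.
\end{lem}

\begin{proof}
Let $Y$ be the bundle of orthonormal frames, and let $\psi_t$ be $\Phi_t$ followed
by Gram--Schmidt orthonormalization. The fibres are compact, so there is an ergodic
measure $\kappa$ on $Y$ that projects to $\mu$. In the frames $y$ and $\psi_ty$, the
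matrix of $\Phi_t$ is upper triangular, with positive diagonal entries
$r_{j,t}(y)$.

Given an ergodic projective lift, take an ergodic component of its relatively
independent joining with $\kappa$ over $\mu$. This yields a random pair $(y,[v])$.
In the frame $y$, the index $j$ of the last non-zero coordinate of $v$ is
invariant, hence constant. Normalize $v$ so that $v_j=1$. Suppose that
$v_{i+1},\dots,v_j$ are functions of $y$. Then $v_i$ evolves by increasing affine
maps that depend only on $y$ and $t$. If $F_y$ is the conditional distribution
function of $v_i$, given $y$, it follows that $F_y(v_i)$ is invariant, hence
constant. This is only possible if almost every $F_y$ belongs to a point mass. By
downward induction $v=u(y)$, and \eqref{Uj} holds because $v_j=1$.

Finally, for $u_1,\dots,u_k\in U_j$ the space
$\{c\in\R^k:\sum_ic_iu_i(y)=0\}$ is invariant, so it is the same for almost all $y$.
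\end{proof}

Call a finite-dimensional space $\cH$ of fibrewise linear observables {\em ample\/}
if the restrictions of its elements to any $d$ distinct fibres can be prescribed
arbitrarily. For example, if $M$ is a submanifold of $\R^n$, and $N_x$ is viewed as
the orthogonal complement of the flow direction in $T_xM$, then the differentials of
the polynomials of degree less than $2\dim M$ form an ample space for $N$.

\begin{theorem}\label{typical}
\begin{enumerate}
\item[\rm(i)] If $\mu$ has no atoms and $\cH$ is ample, then Lebesgue almost every
$h\in\cH$ is regular.
\item[\rm(ii)] For all but countably many $\alpha\in\R$, the linear flow
$e^{\alpha t}\Phi_t$ is $b$-nonresonant over $\mu$ for every base $b$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $h$ is not regular then, by Lemma \ref{tri}, $h\circ u$ vanishes on a set of
positive measure for some $j$ and some $u\in U_j\setminus\{0\}$. With a fixed basis
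$u_1,\dots,u_k$ of $U_j$, the determinant of $[h(u_i(y_n))]_{i,n\le k}$ then
vanishes for a set of $(y_1,\dots,y_k)$ of positive $\kappa^k$-measure. But almost
every such tuple lies over $k\le d$ distinct points of $M$, and then this
determinant is a non-zero polynomial in $h$. Now (i) follows from Fubini's theorem.

Suppose that $e^{\alpha t}\Phi_t$ is $b$-resonant. It has the same projective lifts
as $\Phi$. Take an ergodic lift with $g_k\ne0$ for some $k\ne0$, represent its
projection by $u\in U_j$, and put $F_\alpha=|u|^{-\imath s}g_k([u])$. By \eqref{coh}
and \eqref{Uj}, this function has constant non-zero modulus and
$$
F_\alpha\circ\psi_t=e^{\imath s\alpha t}\,r_{j,t}^{\imath s}\,F_\alpha\,.
$$
If $\alpha$ and $\alpha'$ lead to the same $(b,k,j)$, then
$F_\alpha\overline{F_{\alpha'}}$ has integral zero unless
$e^{\imath s(\alpha-\alpha')t}=1$ for all $t$. Since $L^2(\kappa)$ is separable,
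each triple $(b,k,j)$ arises from only countably many $\alpha$.
\end{proof}

\begin{example}
Let $A:\R\to\R^{d\times d}$ be any almost periodic function. The translation flow on
its hull is uniquely ergodic, so every point belongs to the basin. By Theorems
\ref{char} and \ref{typical}, for all but countably many $\alpha$, every norm of
every non-zero solution of $\dot v=(A(t)+\alpha I)v$ is Benford. No reducibility to
constant coefficients is required. (For constant $A$, the theorem of \cite{B15} says
more in one respect, as it also covers linear observables that are not regular.)
\end{example}

Nonresonance controls the nonlinear separation of orbits as well.

\begin{theorem}\label{sep}
Let $f$ be a $C^1$ diffeomorphism of a closed manifold such that $Df$ is
$b$-nonresonant over $\mu$, and let $x\in\cB(\mu)$. For every $\varepsilon>0$ there
is $\delta>0$ with the following property. If $y\ne x$ and $n\ge1/\delta$, and if
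$\Delta_t:=\dist(f^tx,f^ty)\le\delta$ for at least $(1-\delta)n$ of the times
$0\le t<n$, then
$$
\sup_{1\le s<b}\left|\frac{\#\{0\le t<n:S_b(\Delta_t)\le s\}}{n}-\log_bs\right|
<\varepsilon\,.
$$
In particular, $\Delta_\bullet$ is $b$-Benford whenever $y\ne x$ and $\Delta_t\to0$.
\end{theorem}

\begin{proof}
Otherwise there are counterexamples $(y,n)$ for a sequence $\delta\to0$. Let
$w_t=\exp_{f^tx}^{-1}(f^ty)$ if $\Delta_t\le\delta$, and let $w_t$ be any vector of
length $\Delta_t$ at $f^tx$ if not. For all but $2\delta n+1$ of the times $t<n$,
one has $w_{t+1}=Df\,w_t+o(|w_t|)$, uniformly as $\delta\to0$. For these $t$, the
points $w_{t+1}$ and $Df\,w_t$ are uniformly close in $(TM)_b$. Hence every limit of
the measures $\frac1n\sum_{t<n}\delta_{w_t}$ is a lift, and so is dilation invariant.
The distributions of $\log_b\Delta_t$ mod $1$ therefore converge to the uniform
distribution, a contradiction.
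\end{proof}

Thus, if $y$ is close enough to $x$, the distances recorded until the two orbits
first separate by more than $\delta$ obey BL up to an error $\varepsilon$.

\section{Resonance and periodic orbits}\label{s4}

In this section $\phi$ is generated by a $C^2$ vector field or diffeomorphism on a
closed manifold $M$. A linear flow $\Phi$ on a smooth bundle over $M$ is
{\em H\"older\/} if $(t,v)\mapsto\Phi_tv$ is locally H\"older continuous. For an
ergodic lift, Birkhoff's theorem shows that $\frac1t\ln|\Phi_tv|$ has the same
constant limit as $t\to\pm\infty$, almost surely. This is the {\em exponent\/} of
the lift, and the lift is carried by the corresponding Oseledets bundle.

\begin{theorem}\label{periodic}
Let $\mu$ be an ergodic hyperbolic SRB measure, and $\Phi$ a H\"older linear flow
over $\phi$. Assume that $m$ is an ergodic lift to $E_b$ that is not dilation
invariant. Then $\supp\mu$ contains a hyperbolic periodic orbit, with the same
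unstable dimension as $\mu$, along which $\Phi_T$ has a $b$-resonant modulus $\rho$;
here $T$ is the period. If the exponent of $m$ is non-zero, one can take
$\rho\ne1$.
\end{theorem}

The proof needs some notation and three lemmas. Take $\Sigma$, $\varrho$, and $\pi$
from Proposition \ref{code}, and let $\nu$ be given by (L) with $Z=\Sigma^\#$. Every
sufficiently long central cylinder is mapped by $\pi$ into one of finitely many
trivializing charts. Hence the spaces $E_{\pi x}$ can be identified isometrically
with $\R^d$ so that $A(x):=\Phi_{\varrho(x)}|_{E_{\pi x}}$ and its inverse are
bounded and H\"older, with rate $\beta$, say. Write $A^n(x)$ for the associated
cocycle, and $\lambda_1>\dots>\lambda_l$ for its exponents with respect to $\nu$,
with multiplicities $d_j$. These are the exponents of $\Phi$ multiplied by
$\int\varrho\dd\nu$.

Transport the conditional measure of $m$ over $\phi_t\pi x$ back to $\pi x$ by
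$\Phi_{-t}$. By invariance and Fubini's theorem, for $\nu$-almost every $x$ the
result is the same measure $m_x$ on $(\R^d)_b$ for almost all $t$. Then
\begin{equation}\label{inv}
A(x)_*m_x=m_{\sigma x}\,,
\end{equation}
and $m_x$ is carried by the Oseledets space of one exponent $\lambda:=\lambda_i$.
By ergodicity, almost no $m_x$ is dilation invariant.

Fix $\gamma>0$ smaller than $\beta$, than all gaps $\lambda_j-\lambda_{j+1}$, and
than all non-zero $|\lambda_j|$. Put $\eta=\gamma/16$. For $L\ge1$, let $\Lambda_L$
be the set of all $y\in\Sigma$ admitting a splitting $\R^d=\bigoplus_jE_j(y)$, with
$\dim E_j(y)=d_j$, whose projections $\Pi_j$ satisfy
\begin{equation}\label{block}
\|A^k(y)\,\Pi_j\,A^n(y)^{-1}\|\le Le^{\lambda_j(k-n)+\eta(|k|+|n|)}
\quad\forall k,n\in\Z\,.
\end{equation}
If $y$ is Oseledets regular with exponents $\lambda_j$, this must be the Oseledets
splitting. By Proposition \ref{pesin}(i), the set $\bigcup_L\Lambda_L$ contains an
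invariant Borel set $\Sigma_1$ of full measure that consists of such points. Note
that $\sigma^n\Lambda_L\subset\Lambda_{Le^{2\eta|n|}}$.

\begin{lem}\label{hol}
Let $x,y\in\Sigma_1$ have the same future. For each $v\in E_i(x)$ there is a unique
$H_{xy}v\in E_i(y)$ such that
$$
\limsup\nolimits_{n\to\infty}\tfrac1n\ln|A^n(x)v-A^n(y)H_{xy}v|<\lambda\,.
$$
The maps $H_{xy}$ are linear isomorphisms, depend measurably on $(x,y)$, and
satisfy $H_{yz}H_{xy}=H_{xz}$ and $A(y)H_{xy}=H_{\sigma x,\sigma y}A(x)$. There is a
constant $K$ such that, if $x,y\in\Lambda_L$ and $x_n=y_n$ for all $n\ge-q$, where
$q\ge0$, then
\begin{equation}\label{near}
|H_{xy}v-v|\le KL^2e^{-\gamma q/2}|v|\,.
\end{equation}
\end{lem}

\begin{proof}
Every non-zero vector of $E_i(y)$ has exponent $\lambda$. This gives uniqueness,
from which the algebraic properties follow. For existence, take $L$ and $q$ as in the
last assertion and $|v|=1$. Put $v_n=A^n(x)v$ and $w_n=A^n(y)^{-1}v_n$, and let
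$\Pi_j$ be the projections at $y$. Then $|v_k|\le Le^{\lambda k+\eta|k|}$ and
$$
w_{k+1}-w_k=A^{k+1}(y)^{-1}\bigl(A(\sigma^kx)-A(\sigma^ky)\bigr)v_k\,.
$$
For $k\ge-q$ the difference in brackets is $O(e^{-\gamma(k+q)})$. With constants $K$
independent of $x,y,L,q$, it follows from \eqref{block} that for $n\ge0$ and
$k\ge-q$,
\begin{equation}\label{step}
|A^n(y)\Pi_j(w_{k+1}-w_k)|\le
KL^2e^{\lambda n+(\lambda_j-\lambda)(n-k)-\gamma(k+q)+\eta(n+2|k|)}\,.
\end{equation}

If $\lambda_j\ge\lambda$, the case $n=0$ shows that $\Pi_jw_k$ converges as
$k\to\infty$. The limit is zero when $\lambda_j>\lambda$, because
$|\Pi_jw_k|\le L^2e^{(\lambda-\lambda_j+2\eta)k}$. Define
$H_{xy}v=\lim_k\Pi_iw_k$. Summing \eqref{step} over $k\ge n$ yields
$$
|A^n(y)\Pi_j(w_n-H_{xy}v)|\le KL^2e^{\lambda n-(\gamma-3\eta)(n+q)}
\quad\text{if }\lambda_j\ge\lambda\,.
$$
If $\lambda_j<\lambda$, then this last bound also dominates \eqref{step} for each of
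the $n+q$ indices $-q\le k<n$. By \eqref{block}, it dominates
$|A^n(y)\Pi_jw_{-q}|$ as well. Adding up all terms gives
$$
|A^n(x)v-A^n(y)H_{xy}v|\le KL^2e^{\lambda n-\gamma(n+q)/2}\quad\forall n\ge0\,.
$$
This proves existence, and the case $n=0$ is \eqref{near}.
\end{proof}

Reversing time yields maps $H^-_{xy}:E_i(x)\to E_i(y)$ for points with the same
past. They satisfy \eqref{near} when $x,y\in\Lambda_L$ and $x_n=y_n$ for all $n\le q$.

\begin{lem}\label{su}
There is an invariant Borel set $\Sigma_0\subset\Sigma_1\cap\supp\nu$ of full
measure with the following properties. On $\Sigma_0$, equation \eqref{inv} holds, and
$m_x$ is carried by $E_i(x)$ and is not dilation invariant. If $x,y\in\Sigma_0$ have
the same future then $(H_{xy})_*m_x=m_y$, and if they have the same past then
$(H^-_{xy})_*m_x=m_y$.
\end{lem}

\begin{proof}
By measurable selection, choose for $x\in\Sigma_1$ a point $\tau x\in\Sigma_1$ that
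has the same future as $x$ and depends only on this future. Identify $E_i(\tau x)$
isometrically with $\R^{d_i}$, again depending measurably on the future alone. Put
$\widetilde m_x=(H_{x,\tau x})_*m_x$. It suffices to show that $\widetilde m_x$
agrees almost everywhere with a function of the future. The assertion about $H$ then
holds on a set of full measure, the one about $H^-$ follows by symmetry, and
intersecting with all shifts makes the set invariant.

Choose $L$ so that $S=\{x:\tau x\in\Lambda_L\}$ has positive measure. Let $n=n(x)\ge1$
be the first time at which the orbit of $x$ visits $S$, put $Tx=\sigma^nx$, and
define
$$
B(x)=H_{\sigma^n\tau x,\,\tau Tx}\,A^n(\tau x):E_i(\tau x)\to E_i(\tau Tx)\,.
$$
Both $n$ and $B$ depend only on the future. Lemma \ref{hol} gives
\begin{equation}\label{conj}
B(x)H_{x,\tau x}=H_{Tx,\tau Tx}A^n(x)\quad\text{on }E_i(x)\,,
\end{equation}
so $B(x)_*\widetilde m_x=\widetilde m_{Tx}$. It is therefore enough to consider
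$x\in S$. Then $\sigma^n\tau x$ and $\tau Tx$ lie in $\Lambda_{Le^{2\eta n}}$, so
\eqref{near} yields $\ln^+\|B(x)^{\pm1}\|=O(n(x))$, which is integrable on $S$ by
Kac's formula. By \eqref{conj}, the quantity
$\frac1k\ln(\|B^k\|\,\|(B^k)^{-1}\|)$ tends to zero in probability, so all exponents
of $B$ are equal. Apply Proposition \ref{led}, with $\cF$ generated by the future.
It shows that the projection $\bar m_x$ of $\widetilde m_x$ to $\bP\R^{d_i}$ is a
function of the future.

It remains to treat the Fourier coefficients $g_k(x,[v])$ of $\widetilde m_x$ along
the circles. Let $F(x,[v])=(Tx,[B(x)v])$. This invertible map preserves the measure
$\bar m$ on $S\times\bP\R^{d_i}$ with conditional measures $\bar m_x$. For
$s=2\pi k/\ln b$, the operator
$$
Uf=\bigl(|B(x)v|/|v|\bigr)^{-\imath s}f\circ F
$$
is unitary on $L^2(\bar m)$, and $Ug_k=g_k$ by \eqref{coh}. Let $V$ be the closed
subspace of functions of $[v]$ and the future of $x$. The space $U^{-j}V$ contains all
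square integrable functions of $[v]$ and $(x_n)_{n\ge-j}$. Therefore
$$
\dist(g_k,V)=\dist(g_k,U^{-j}V)\to0\quad\text{as }j\to\infty\,,
$$
and so $g_k\in V$. Since $\bar m_x$ and the functions $g_k(x,\cdot)$ determine
$\widetilde m_x$, the lemma follows.
\end{proof}

The third lemma says that orbit segments can be concatenated without loss in
\eqref{block}.

\begin{lem}\label{glue}
Every set of positive $\nu$-measure contains a set $G$ of positive measure for which
there is $L$ with the following property. Let $0\in J\subset\Z$, and let
$(z^t)_{t\in\Z}$ be a sequence in $\Sigma$ such that $z^t=\sigma z^{t-1}$ for
$t\notin J$, whereas $z^t\in G$ and $\sigma z^{t-1}\in G$ for $t\in J$. Then
$y:=(z^t_0)_{t\in\Z}$ belongs to $\Lambda_L$.
\end{lem}

\begin{proof}
Apply Proposition \ref{pesin} with $\varepsilon=\eta/3$. First pass to a subset of
positive measure on which $\|C(\sigma^nx)^{\pm1}\|\le\ell e^{\varepsilon|n|}$ for all
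$n$, with a constant $\ell$. Given $q\in\N$, this subset contains a set $G$ of
positive measure whose points all agree at the coordinates $|n|\le q$ and satisfy
$\|C(x)^{-1}C(x')-I\|\le1/q$.

Now $z^{t+1}_n=z^t_{n+1}$ for all $t$ and $|n|\le q$. Hence $y\in\Sigma$, and
$\sigma^ty$ agrees with $z^t$ for $|n|\le q$. Between consecutive elements of $J$ the
$z^t$ form a true orbit, so the agreement extends to $|n|\le q+D_t$, where
$D_t=\dist(t,J)\le|t|$. Also, $z^t$ lies in $\sigma^{D_t}G$ or $\sigma^{-D_t}G$, so
$C_t:=C(z^t)$ satisfies $\|C_t^{\pm1}\|\le\ell e^{\varepsilon D_t}$. Write
$B_t:=C_{t+1}^{-1}A(\sigma^ty)C_t$ as
$$
\bigl[C_{t+1}^{-1}C(\sigma z^t)\bigr]\bigl[C(\sigma z^t)^{-1}A(z^t)C(z^t)\bigr]
+C_{t+1}^{-1}\bigl(A(\sigma^ty)-A(z^t)\bigr)C_t\,.
$$
The first bracket lies within $1/q$ of $I$, and the second is
$\varepsilon$-diagonal. The last term is
$O(\ell^2e^{2\varepsilon D_t-\beta(q+D_t)})=O(\ell^2e^{-\beta q})$. For large $q$,
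therefore, Proposition \ref{pesin}(ii) applies to $(B_t)$. Since
$A^n(y)=C_nB^nC_0^{-1}$, it yields \eqref{block} with $L=K_0\ell^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{periodic}]
Let $A'$ be the cocycle on $\Sigma$ obtained from $D\phi$ in place of $\Phi$, and
mark all objects belonging to it by a prime. Apply Lemma \ref{glue} twice to get one
set $G$ and one $L$ that work for both $A$ and $A'$. By recurrence there are $z\in G$
and $n\ge1$ with $\sigma^nz\in G$. Let $w$ be the word $z_0\dots z_{n-1}$, and let
$p=\dots ww.ww\dots$, where the dot precedes the coordinate $0$. For $\xi,\zeta\in G$
and $j,k\ge0$, put
$$
y_{j,k}=\dots\xi_{-2}\,\xi_{-1}\,w^j.\,w^k\,\zeta_0\,\zeta_1\dots\,.
$$
Then $p$ and all $y_{j,k}$ belong to $\Lambda_L\cap\Lambda'_L$, and
$\sigma^ny_{j,k+1}=y_{j+1,k}$.

\medskip\noindent
{\em Step 1: For suitable $\xi,\zeta\in G$, all $y_{j,k}$ lie in $\Sigma_0$.}
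Call a path generic if every word occurs in its future with the frequency
prescribed by $\nu$. Let $Z$ be the set of generic paths in
$\Sigma^\#\setminus\Sigma_0$. It is a nullset for $\nu$, and also for every other
ergodic measure. By (L), the invariant set $M_0=M\setminus\bigcup_t\phi_t\pi Z$ has
full $\mu$-measure. Choose generic $\xi,\zeta\in G\cap\Sigma^\#$ such that
$z'=\pi\xi$ and $z''=\pi\zeta$ satisfy the conclusion of Proposition \ref{srb}. This
is possible because the exceptional sets there are invariant $\mu$-nullsets.

Each $y=y_{j,k}$ is generic and lies in $\Sigma^\#$. As $\pi$ and $\varrho$ are
H\"older, the trajectory of $\pi y$ approaches a time shift of that of $\pi\zeta$
exponentially fast. Thus $\pi y\in W^{cs}(\pi\zeta)$, and likewise
$\pi y\in W^{cu}(\pi\xi)$. Vectors tangent to $W^{cs}(\pi\zeta)$ do not grow
exponentially in forward time. Since $y\in\Lambda'_L$, the tangent space of this
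manifold at $\pi y$ is contained in $\bigoplus_{\lambda'_a\le0}E'_a(y)$, and it
equals this sum because the dimensions agree. Similarly, the tangent space of
$W^{cu}(\pi\xi)$ is $\bigoplus_{\lambda'_a\ge0}E'_a(y)$. Hence the intersection is
transversal, and $\pi y\in M_0$. Thus $y\notin Z$, which means that $y\in\Sigma_0$.

\medskip\noindent
{\em Step 2: An invariant measure at $p$.}
The paths $y_{k,k}$ and $y_{k+1,k}$ agree at all coordinates $\ge-kn$, while
$y_{k+1,k}$ and $y_{k+1,k+1}$ agree at all coordinates $\le kn$. Composing the
corresponding maps $H$ and $H^-$ gives isomorphisms
$Q_k:E_i(y_{k,k})\to E_i(y_{k+1,k+1})$. By \eqref{near} and Lemma \ref{su},
$$
|Q_kv-v|=O(e^{-\gamma kn/2})\,|v|\,,\qquad(Q_k)_*m_{y_{k,k}}=m_{y_{k+1,k+1}}\,.
$$
The errors are summable, so $Q_k\cdots Q_0$ converges to an injective linear map
$Q:E_i(y_{0,0})\to\R^d$. Hence $m_{y_{k,k}}$ converges weakly to
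$m_\infty:=Q_*m_{y_{0,0}}$. As $Q$ is injective and commutes with dilations,
$m_\infty$ is not dilation invariant.

The paths $y_{k+1,k-1}$ and $y_{k+1,k+1}$ agree at all coordinates $\le(k-1)n$. By
\eqref{near} and Lemma \ref{su} again, $m_{y_{k+1,k-1}}\to m_\infty$ as well. Now
\eqref{inv} gives $A^n(y_{k,k})_*m_{y_{k,k}}=m_{y_{k+1,k-1}}$, and $y_{k,k}\to p$.
Therefore
$$
A^n(p)_*m_\infty=m_\infty\,.
$$

\noindent
{\em Step 3: Conclusion.}
By Lemma \ref{matrix}, the matrix $A^n(p)$ has a $b$-resonant modulus $\rho$. Every
$v$ in the range of $Q$ is a limit of vectors from $E_i(y_{k,k})$, so
$|A^t(p)v|\le Le^{\lambda t+\eta|t|}|v|$ for all $t\in\Z$. Hence the modulus provided
by that lemma satisfies $|\frac1n\ln\rho-\lambda|\le\eta$, and $\rho\ne1$ if
$\lambda\ne0$. The point $\pi p\in M^*$ is periodic, and $A^n(p)$ represents a positive
power of $\Phi_T$ at $\pi p$. Since $y_{k,k}\in\supp\nu$, the orbit lies in
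$\supp\mu$. Finally, $p\in\Lambda'_L$ implies that $(A')^n(p)$ has exactly $d'_a$
eigenvalues $z$ with $|\frac1n\ln|z|-\lambda'_a|\le\eta'$, for each $a$. So the orbit
is hyperbolic and has the same unstable dimension as $\mu$.
\end{proof}

Call $x\in M^*$ a {\em Benford point\/} if the operator norm
$\|\Psi_\bullet|_{N_x}\|$ and all functions $|\Psi_\bullet v|$ with
$v\in N_x\setminus\{0\}$ are Benford.

\begin{cor}\label{crit}
Let $\mu$ be an ergodic hyperbolic SRB measure. Assume that no hyperbolic periodic
orbit in $\supp\mu$ with the same unstable dimension has a monodromy with a
$b$-resonant modulus, for any $b$. Then $\Psi$ is $b$-nonresonant over $\mu$ for all
$b$, and every $x\in\cB(\mu)$ is a Benford point.
\end{cor}

\begin{proof}
Let $q\in\N$, and suppose the direct sum $\Psi^{\oplus q}$ has an ergodic lift that
is not dilation invariant. Almost everywhere, $N$ is equivariantly isomorphic to the
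sum of the Oseledets bundles of $D\phi$ with non-zero exponents. Thus
$(D\phi)^{\oplus q}$ has such a lift too, with non-zero exponent. Theorem
\ref{periodic} yields a periodic orbit along which $D\phi_T$ has a $b$-resonant modulus
$\rho\ne1$. Off the unit circle, $D\phi_T$ and the monodromy have the same eigenvalues,
so this contradicts the assumption. Now apply Theorem \ref{char} over $M^*$, first
with $q=1$. For the operator norm, let $q$ be the rank of $N$, view $N_x^{\oplus q}$
as the space of linear maps $\R^q\to N_x$, and start from an isometry.
\end{proof}

\begin{example}
Some assumption is needed. Consider a solenoid attractor near which the
diffeomorphism has the form $f(\theta,z)=(10\,\theta,g(\theta,z))$, with
$\theta\in\T$. Then ${\rm d}\theta(Df^tv)=10^t\,{\rm d}\theta(v)$ has a constant
decimal significand. Lifting the SRB measure to the unstable vectors with
${\rm d}\theta(v)=1$ shows that $Df$ is $10$-resonant. In agreement with Theorem
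\ref{periodic}, the unstable multipliers of periodic orbits are powers of $10$.
\end{example}

\section{Most chaotic flows are Benford}\label{s5}

Fix a closed manifold $M$ and $r\in\{2,3,\dots,\infty\}$. Let $\cX^r$ be either the
space of $C^r$ vector fields or the space of $C^r$ diffeomorphisms, and identify its
elements with their flows. Given a vector field $Y$, let $\phi^Y$ be generated by
$X+Y$ in the first case, and by $x\mapsto\exp_{f(x)}Y(f(x))$ in the second, where
$Y$ must be $C^1$-small.

Since $\cX^r$ is infinite-dimensional, nullsets are defined by random perturbations.
Consider any sequence $(Y_j)$ of smooth vector fields with $C^2$-dense span and
with $\sum_j\|Y_j\|_{C^k}<\infty$ for all $k$; for diffeomorphisms, the sum must be
small when $k=1$. Call $\cR\subset\cX^r$ a {\em nullset\/} if, for every
$\phi\in\cX^r$ and every such sequence,
$$
\phi^{\sum_ja_jY_j}\notin\cR\quad\text{for almost every }a\in[-1,1]^{\N}\,,
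$$
with respect to the product of the uniform distributions. For vector fields, the
complement of a Borel nullset is prevalent in the sense of \cite{HSY}.

\begin{theorem}\label{main}
There is a meagre nullset $\cR\subset\cX^r$ such that the following hold for every
$\phi\in\cX^r\setminus\cR$ and every ergodic hyperbolic SRB measure $\mu$ of $\phi$:
\begin{enumerate}
\item[\rm(i)] Every $x\in\cB(\mu)$ is a Benford point;
\item[\rm(ii)] For almost every $h$ in any ample space of linear observables on $N$,
all functions $h(\Psi_\bullet v)$ with $x\in\cB(\mu)$ and $v\in N_x\setminus\{0\}$
are Benford;
\item[\rm(iii)] In discrete time, the conclusion of Theorem \ref{sep} holds for every
$x\in\cB(\mu)$ and every base.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $d$ be the rank of $N$, and let $R\subset\GL_d(\R)$ consist of the matrices with a
$b$-resonant modulus for some $b$. Let $\cR$ be the set of all $\phi$ having a
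hyperbolic periodic orbit with monodromy in $R$. For $\phi\notin\cR$, assertions
(i)--(iii) follow from Corollary \ref{crit} and Theorems \ref{char}, \ref{typical},
and \ref{sep}. It remains to show that $\cR$ is a meagre nullset.

A matrix lies in $R$ if and only if it has eigenvalues $z_1,\dots,z_d$, with
repetitions allowed, of a common modulus $\rho$ such that
$\rho^{2\pi\imath k/\ln b}=\prod_j(z_j/\rho)^{p_j}$ for some base $b$ and integers
$k\ne0,p_1,\dots,p_d$. Hence $R$ is a countable union of closed sets. It meets each ray
$\{cP:c>0\}$ in a countable set, so it is a Lebesgue nullset.

A hyperbolic periodic orbit persists on a $C^2$-neighbourhood of $\phi$. In local
coordinates, its monodromy $P(Y)$ is a $C^1$ function of the $C^2$ perturbation $Y$,
by the Implicit Function Theorem. As in the proof of the Kupka--Smale theorem, the
derivative of $P$ is onto everywhere. For diffeomorphisms, one can change the
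derivative arbitrarily at one point of the orbit without moving the orbit. For vector
fields, the derivative in the direction of a field $Y$ that vanishes on the orbit is
$$
\Psi_T\int_0^T\Psi_t^{-1}\,DY(\phi_tp)\,\Psi_t\dd t\,,
$$
where $DY$ acts on $N$. By concentrating $DY$ near one point, these values are seen
to be dense, so they fill out all matrices. The derivative remains onto when
restricted to any dense subspace of perturbations.

By separability, countably many such local continuations account for all hyperbolic
periodic orbits of all elements of $\cX^r$. Thus $\cR$ is a countable union of sets
$P^{-1}(R)$. Each $P$ is continuous and open in the $C^r$ topology, so $P^{-1}(R)$ is
meagre. Next, consider $P$ as a function of $a\in[-1,1]^{\N}$. Near each point of its
domain, it is a submersion in a fixed finite set of the coordinates $a_j$. Preimages
of nullsets under $C^1$ submersions are nullsets. Fubini's theorem and a countable
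covering now show that $\cR$ is a nullset.
\end{proof}

The theorem allows equilibria in the support of $\mu$, as in Lorenz attractors. In
dimension two, the reference to an invariant measure can be dropped. Let
$\chi(x)=\limsup_{t\to\infty}\frac1t\ln\|Df^t(x)\|$. Burguet \cite{Bur} proved that,
for every $C^\infty$ diffeomorphism of a closed surface, Lebesgue almost every $x$
with $\chi(x)>0$ lies in the basin of an ergodic SRB measure. Such a measure has
positive entropy, so it is hyperbolic by Ruelle's inequality. This yields the
following.

\begin{cor}\label{surf}
For all $C^\infty$ diffeomorphisms of a closed surface outside a meagre nullset,
Lebesgue almost every $x$ with $\chi(x)>0$ is a Benford point.
\end{cor}

For polynomial maps, the exceptional parameters can be confined explicitly.

\begin{cor}\label{henon}
Let $f(x_1,x_2)=(1-ax_1^2+x_2,\,cx_1)$, where $a,c\in\R$, $c\ne0$, and $a$ is
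transcendental over $\Q(c)$. Then Lebesgue almost every $x\in\R^2$ with a bounded
forward orbit and $\chi(x)>0$ is a Benford point.
\end{cor}

\begin{proof}
On any given disc, $f$ agrees with a smooth diffeomorphism of the sphere. A saddle has
real multipliers of different moduli, so a $b$-resonant modulus would lie in
$b^{\Q}$. By Burguet's theorem and Corollary \ref{crit}, it therefore suffices to
show that no multiplier is algebraic.

Suppose an orbit of period $n$ has an algebraic multiplier $z$. Then the trace
$z+(-c)^n/z$ of its monodromy lies in $\overline{\Q(c)}$. For each $k\in\N$, apply
an automorphism of $\C$ that fixes $\overline{\Q(c)}$ pointwise and sends $a$ to
$a'=a+k$. This gives a complex $n$-periodic solution of
$u_{t+1}=1-a'u_t^2+cu_{t-1}$ whose monodromy has the same trace. Let $k\to\infty$. The
number $U=\max_t|u_t|$ satisfies $|a'|U^2\le1+(1+|c|)U$, so $U\to0$. Hence
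$a'u_t^2\to1$ and $|a'u_t|\to\infty$ for all $t$. The monodromy is the product of the
matrices $\left[\begin{smallmatrix}-2a'u_t&1\\c&0\end{smallmatrix}\right]$, so its
trace is $(1+o(1))\prod_t(-2a'u_t)$. This is unbounded, a contradiction.
\end{proof}

For each $c$, only countably many $a$ are excluded, whereas for small $c$ there are
SRB measures for a set of $a$ of positive measure \cite{BY}. The final result
exhibits open sets of chaotic systems that contain no exceptions. The reason is
arithmetic: a base is never an algebraic unit.

\begin{theorem}\label{anosov}
Let $\phi$ be a transitive $C^2$ Anosov flow on a closed $3$-manifold, or be generated
by a $C^2$ Anosov diffeomorphism of $\T^2$. Then Lebesgue almost every point is a
Benford point.
\end{theorem}

\begin{proof}
The basin of the SRB measure $\mu$ has full volume, and $\mu$ is the equilibrium state
of a H\"older potential \cite{Bow,BR}. As in Corollary \ref{crit}, it suffices to show
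that $\Psi^{\oplus q}$ is $b$-nonresonant for $q=1,2$. The bundle $N$ is the sum of
H\"older line bundles $N^s$ and $N^u$. An ergodic lift is carried by
$N^s\otimes\R^q$ or $N^u\otimes\R^q$, and its direction in $\R^q$ is constant.
Reversing time if necessary, resonance and \eqref{coh} therefore yield $k\in\N$ and a
measurable function $g$ on $M$ with $|g|=1$ and
$$
g\circ\phi_t=\|\Psi_t|_{N^u}\|^{2\pi\imath k/\ln b}\,g\,.
$$
By Liv\v sic's regularity theorem for equilibrium states \cite{PP,W}, the function $g$
can be taken continuous. In discrete time, pass to the suspension flow and extend $g$
by the same equation. Along a periodic orbit with unstable multiplier $z$, the
function $g$ winds $k\log_b|z|$ times around the circle.

The argument of $g$ grows at a uniform positive asymptotic rate along all orbits.
By Schwartzman's theorem \cite{Sch}, $g$ is homotopic to a fibration over the circle
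whose fibres are transversal to the flow. Suppose a fibre has $j$ components, and let
$f$ be the return map to one of them. This is an Anosov diffeomorphism of a surface,
and each of its points of period $n$ has an unstable multiplier of modulus $b^{jn/k}$.
The potential $-\ln\|Df|_{E^u}\|$ has pressure zero \cite{Bow}. Computing this
pressure from periodic points shows that $f$ has topological entropy $\frac jk\ln b$.
On the other hand, $f$ is conjugate to a hyperbolic automorphism of $\T^2$ \cite{Fr},
so the exponential of its entropy is an algebraic unit. Hence the integer $b^j\ge2$
is a unit, which is absurd.
\end{proof}

\begin{rem}
Theorem \ref{main} does not assert that SRB measures exist, and it says nothing about
orbits outside the basins of hyperbolic ones. Whether Corollary \ref{surf} extends to
all dimensions is not decided here. Nor is it decided whether a particular system
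outside the classes above, such as the Lorenz system at its classical parameters, is
nonresonant.
\end{rem}

\end{document}
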